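# Complete stabilization of the intensity of a wave amplified by a beam of particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the single-wave model of the free electron laser, the saturated intensity oscillates strongly. Static perturbations have been found numerically to reduce these oscillations. We prove that a feedback on two parameters, the detuning and the coupling strength, removes them. The proof applies to the self-consistent dynamics with any number $N$ of particles, and the gains can be arbitrarily small. The intensity converges to a prescribed value, and the whole beam collapses onto one macro-particle. This holds for almost every initial state below an explicit energy threshold. It holds for every such state, with probability one, if arbitrarily small random phase jumps are added. At large gain $k$, a bounded control keeps the intensity within $O(1/k)$ of its peak value at all times, uniformly in $N$.

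## 1. Introduction

A beam of charged particles can amplify a wave by bunching in the potential that the wave creates. This mechanism drives the free electron laser (FEL) and the beam-plasma instability, and it is described by a Hamiltonian for $N$ particles and one wave [1]. After an exponential growth, part of the beam forms a clump called the macro-particle. Its rotation in the potential well makes the intensity oscillate [2].

Bachelard, Antoniazzi, Chandre, Fanelli, Leoncini and Vittot [3] reduced these oscillations by adding harmonics to the interaction. They chose the amplitudes from the residues of periodic orbits of a test particle. In simulations with $N=10^4$, the fluctuation of the normalized intensity fell from $0.73$ to $0.017$, and its mean rose from $0.62$ to $0.97$. A later variant uses an external wave to destroy the macro-particle [4]. Both results are numerical, and neither establishes that the intensity converges.

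Phase jumps are also used to increase the FEL power [5]. Among rigorous results, Kazandjian, Pozzoli and Sigalotti [6] proved controllability of Liouville equations and of finite ensembles of particles by one Fourier mode. Their controls are open-loop and unrestricted in size, and there is no self-consistent field.

We use feedback, and several ingredients are borrowed. The control law is of the damping type of Jurdjevic and Quinn [7]. De Ninno and Fanelli [8] fed the derivative of the intensity back to the detuning in a different, dissipative model of a storage-ring FEL. Feedback on the phase [9] or the depth [10] of an optical lattice is known to damp atomic motion. Cooling a beam through collective signals is the principle of stochastic cooling [11].

In this paper, we prove that such a feedback stabilizes the self-consistent model completely. The difficulty is that two signals must damp $N$ identical particles, while most modes of the linearized system are not coupled to the controls at all. We overcome it by studying the singularities of the motion in complex time.

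Section 2 presents the model and shows that perturbations like those of [3] almost never make the intensity converge. Section 3 introduces the feedback and proves convergence (Theorem 1). Section 4 gives bounds that are independent of $N$ (Theorem 2). We conclude in Section 5.

## 2. Dynamics of the beam and the wave

The model is
$$
H_N=\sum_{j=1}^N\frac{p_j^2}{2}-2\sqrt{\frac IN}\sum_{j=1}^N\cos(\theta_j-\phi),
\tag{1}
$$
with conjugate pairs $(\theta_j,p_j)$ and $(\phi,I)$. The reflection $(\theta_j,p_j)\to(-\theta_j,-p_j)$ gives the form used in [3]. With our sign, the conserved momentum is $P_N=I+\sum_jp_j$. As in [3], the reference initial states have $H_N=0$ and a small $P_N>0$. They include the unbunched monokinetic beam with a weak seed.

Brackets $\langle\cdot\rangle$ denote averages over the particles. We set
$$
J=\frac IN,\quad \sigma=\frac{P_N}{N},\quad h=\frac{H_N}{N},\quad q_j=\theta_j-\phi,
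$$
$$
g=2\sqrt J,\quad C=\langle\cos q\rangle,\quad S=\langle\sin q\rangle .
$$

Consider first the Hamiltonians
$$
\sum_j\frac{p_j^2}{2}-2\sqrt{\frac IN}\sum_{j,m}\lambda_m(t)\cos(m\theta_j-\phi)+u(t)\,I,
\tag{2}
$$
with finitely many harmonics $m\ge1$. The controls of [3] are the case of constant $\lambda_m$, with $\lambda_1=1$ and $u=0$.

**Proposition.** *Let $\lambda_m(t)$ and $u(t)$ be prescribed, bounded, piecewise continuous functions. Suppose that they converge as $t\to\infty$, and that some $\lambda_m$ has a nonzero limit. Then the initial states with a bounded orbit and a convergent intensity form a set of Lebesgue measure zero.*

For constant parameters, a convergent intensity already implies a bounded orbit, by conservation of energy.

*Proof.* In the variables $z=(\theta,p,a)$, with $a=\sqrt Je^{i\phi}$, the flow preserves volume, and
$$
\dot J=2\,\mathrm{Im}\Big(\bar a\sum_m\lambda_m(t)\langle e^{im\theta}\rangle\Big).
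$$
Let $G(z)$ be the right-hand side with the limiting parameters. It is analytic and not identically zero, so its zero set has measure zero.

Along a bounded orbit, $G(z(t))$ is uniformly continuous and $\dot J-G(z(t))\to0$. If $J$ converges, it follows that $G(z(t))\to0$.

Now fix $R$ and $\varepsilon$. Consider the initial states whose orbit stays in $|z|\le R$ and satisfies $|G|\le\varepsilon$ for all $t\ge n$. These sets increase with $n$. By Liouville's theorem, each has volume at most that of $\{|z|\le R,\ |G|\le\varepsilon\}$. Let $n\to\infty$, then $\varepsilon\to0$, and take the union over integer $R$. ∎

We therefore let the parameters depend on the state. We keep only the coupling $\lambda_1=\mu$ and the detuning $u$. The equations of motion of (2) become
$$
\dot q_j=p_j+\frac{\mu C}{\sqrt J}-u,\qquad \dot p_j=-\mu g\sin q_j,\qquad \dot J=\mu gS .
\tag{3}
$$
The momentum is still conserved, so $J=\sigma-\langle p\rangle$. For fixed $\sigma$, the state is the point $z=(q,p)\in(\mathbb T\times\mathbb R)^N$, restricted to $J>0$.

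## 3. Feedback method

Choose a target intensity $J_*>0$, and gains $\kappa>0$, $k\ge0$ and $0\le\eta\le1/2$. Put
$$
x=J-J_*,\qquad \delta=\sigma-J_*+J_*^{-1/2},\qquad A=g\langle(p-\delta)\sin q\rangle,\qquad B=gS .
$$
The feedback, to be inserted in (3), is
$$
\mu=1+\eta\tanh A,\qquad u=\delta+\mu\,(kx+\kappa B).
\tag{4}
$$
It does not depend on $N$, and it uses only collective quantities. For $k=0$, the detuning is simply $u=\delta+\kappa\dot J$.

We also allow phase jumps $\phi\to\phi+\xi_n$ at the times $n=1,2,\dots$, with $|\xi_n|\le\rho_n$ and $\sum\rho_n<\infty$. A jump translates $z$ by $-\xi_nv$, where $v=(1,\dots,1;0,\dots,0)$.

The Lyapunov function is
$$
L=\frac{\langle p^2\rangle-\langle p\rangle^2}{2}+g(1-C)+\frac{1+k}{2}x^2+\frac{(\sqrt J-\sqrt{J_*})^2}{\sqrt{J_*}} .
\tag{5}
$$
It is nonnegative and vanishes only at the state
$$
z_*:\qquad q_j=0,\quad p_j=\sigma-J_*\quad\text{for all }j .
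$$
In this state the intensity is $J_*$, and all particles rest at the bottom of the well.

As $J\to0$, the last two terms of (5) tend to the threshold
$$
L_0=\frac{1+k}{2}J_*^2+\sqrt{J_*}.
$$
For $\ell<L_0$, the set $\{L\le\ell\}$ is therefore compact and stays away from $J=0$. On it,
$$
g\le\bar g:=2\Big[J_*+\big(J_*^2+2\sqrt{J_*}\big)^{1/2}\Big]^{1/2}.
$$
Expanding (5) with $\langle p\rangle=\sigma-J$ gives
$$
L=L_0+h-\frac{\sigma^2}{2}+\delta J+\frac k2\,(x^2-J_*^2).
\tag{6}
$$
Our hypothesis on the initial state and on the jumps is
$$
\ell:=L(0)+\bar g\sum_n\rho_n<L_0 .
\tag{7}
$$

**Theorem 1.** *Let $N\ge1$, $\kappa>0$, $k\ge0$ and $0<\eta\le1/2$.*

*(a) Every solution of (3)–(4) satisfying (7) converges to an equilibrium. In particular, $J$ and $u$ converge, and $\mu\to1$.*

*(b) Without jumps, the limit is $z_*$ for Lebesgue-almost every initial state with $L<L_0$.*

*(c) If the $\xi_n$ are independent random variables without atoms, then for every initial state satisfying (7) the limit is $z_*$ with probability one.*

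*When the limit is $z_*$, one has $J\to J_*$, $C\to1$ and $u\to\delta$.*

The proof has five steps.

**Step 1: dissipation.** From (3), $\dot g=2\mu S$ and
$$
\dot C=-\langle p\sin q\rangle-\Big(\frac{\mu C}{\sqrt J}-u\Big)S .
$$
Since $h=\langle p^2\rangle/2-gC$, we obtain
$$
\dot h=(1-\mu)\,g\langle p\sin q\rangle-uB .
$$
By (6), $\dot L=\dot h+(\delta+kx)\mu B$. Inserting (4) gives
$$
\dot L=-\eta A\tanh A-\kappa\mu B^2\le0 .
\tag{8}
$$
A jump changes only the term $g(1-C)$ of (5), and by at most $\bar g\rho_n$. Hence the solution exists for all $t\ge0$, it remains in $\{L\le\ell\}$, and
$$
\int_0^\infty\big(\eta A\tanh A+\kappa\mu B^2\big)\,dt\le\ell .
\tag{9}
$$
This step is also valid for $\eta=0$.

**Step 2: no motion is invisible to the feedback.**

**Lemma 1.** *Let $q_1,\dots,q_N$ be real solutions of $\ddot q=-g\sin q$, with a constant $g>0$. If $\sum_je^{iq_j}$ is constant on an interval, then every $q_j$ is constant.*

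*Proof.* Take a nonconstant solution, with energy $\epsilon=\dot q^2/2-g\cos q>-g$. The function $w=e^{iq}$ satisfies
$$
\dot w^2=-gw^3-2\epsilon w^2-gw .
\tag{10}
$$
If $\epsilon\ne g$, this cubic has simple roots. Then
$$
w=-\frac4g\Big(\wp(t-t_0)+\frac\epsilon6\Big)
$$
for a Weierstrass function $\wp$ and some $t_0\in\mathbb C$ [12]. If $\epsilon=g$, then $w=(1+is)/(1-is)$, with $s=\pm\sinh\big(\sqrt g\,(t-t_0)\big)$.

In both cases $w$ is meromorphic on $\mathbb C$ and has a pole. At any pole $t_1$, balancing the leading terms of (10) gives
$$
w\sim-\frac4g\,(t-t_1)^{-2}.
$$
The coefficient is the same for all solutions, whatever their energy. The poles of different particles therefore cannot cancel. If some $q_j$ is not constant, the meromorphic function $\sum_je^{iq_j}$ has a pole, and it cannot be constant on an interval. ∎

Suppose now that a solution without jumps has $A=B=0$ on an interval. There $\mu=1$, and $J$, $g$ and $u$ are constant. Moreover,
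$$
\frac d{dt}\frac{\langle p^2\rangle}{2}=-A-\delta B=0,\qquad \dot h=0 ,
$$
so $C$ is constant. Equations (3) then give $\ddot q_j=-g\sin q_j$, with $\langle e^{iq}\rangle=C$ constant. By Lemma 1 the $q_j$ are constant, and by (3) so are the $p_j$. The solution is an equilibrium.

**Step 3: convergence.** At an equilibrium, $\sin q_j=0$ for all $j$, and all the $p_j$ equal $\sigma-J$. The intensity solves
$$
\frac{C}{\sqrt J}=J_*^{-1/2}+(1+k)(J-J_*).
\tag{11}
$$
The bunching $C$ takes finitely many values, and (11) is a cubic equation in $\sqrt J$. Hence there are finitely many equilibria. For $C=1$, the left side of (11) decreases with $J$ and the right side increases, so $z_*$ is the only one. All the others have $C<1$.

We now use LaSalle's argument. Let $t_i\to\infty$ with $z(t_i)\to\bar z$. The total size of the jumps after $t_i$ tends to zero. By Gronwall's inequality, $z(t_i+\cdot)$ converges uniformly on $[0,1]$ to the solution without jumps that starts at $\bar z$. By (9), this solution has $A=B=0$. By Step 2, $\bar z$ is an equilibrium.

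The orbit is bounded, its jumps tend to zero, and its limit points lie in a finite set. It therefore converges, which proves (a).

**Step 4: a phase shift destabilizes every other equilibrium.** Let $\bar z\ne z_*$ be an equilibrium. Let $\Lambda$ be the Jacobian matrix of (3)–(4) at $\bar z$. We show that $v$ has a nonzero component in the unstable subspace of $\Lambda$.

Write $s_j=\cos q_j=\pm1$, and let $(X_j,Y_j)$ be the variations of $(q_j,p_j)$. With $U=\langle sX\rangle$, the variations of $J$, $C$, $B$ and $A$ are respectively
$$
-\langle Y\rangle,\qquad 0,\qquad gU,\qquad g(\sigma-J-\delta)U .
$$
At equilibrium, $C/\sqrt J-kx=-(\sigma-J-\delta)$. The linearized equations are thus
$$
\dot X_j=Y_j+\beta\langle Y\rangle-\nu U,\qquad \dot Y_j=-gs_jX_j,
$$
where
$$
\beta=k+\frac{C}{2J^{3/2}},\qquad \nu=g\big[\kappa+\eta(\sigma-J-\delta)^2\big]>0 .
$$

Take the initial vector $v$, and apply the Laplace transform with variable $\zeta$. This gives
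$$
(\zeta^2+gs_j)\hat X_j=\zeta-(\beta g+\nu\zeta)\hat U .
$$
Since $\langle s/(\zeta^2+gs)\rangle=(C\zeta^2-g)/(\zeta^4-g^2)$, we find
$$
\hat U=\frac{\zeta\,(C\zeta^2-g)}{D(\zeta)},\qquad D(\zeta)=\zeta^4-g^2+(\beta g+\nu\zeta)(C\zeta^2-g).
$$

The polynomial $D$ has a root with positive real part:

- If $C\ge0$, then $\beta\ge0$ and $D(0)=-g^2(1+\beta)<0$, so there is a positive root.
- If $C<0$, the sum of the roots is $-\nu C>0$.

The numerator does not cancel this root. Indeed, $C\zeta^2=g$ and $D(\zeta)=0$ imply $\zeta^4=g^2$, hence $C=\pm1$. The value $C=1$ is excluded, and $C=-1$ makes $\zeta$ purely imaginary.

So $\hat U$ has a pole in the open right half-plane. If $v$ had no unstable component, $e^{t\Lambda}v$ would grow at most polynomially, and $\hat U$ would have no such pole.

**Step 5: the other equilibria are avoided.** We use the cone argument of stable manifold theory [13]. The use of noise to avoid unstable points is familiar from stochastic approximation [14].

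Let $T$ be the time-one map without jumps. The states just after the jumps satisfy
$$
z_{n+1}=T(z_n)-\xi_{n+1}v .
\tag{12}
$$

**Lemma 2.** *Every equilibrium $\bar z\ne z_*$ is the center of a closed ball $\mathcal V$ with the following property. Let two sequences obey (12), with the same jumps, and remain in $\mathcal V$ for all $n\ge n_0$. If their difference at time $n_0$ is a multiple of $v$, then it is zero.*

*Proof.* In local coordinates, the difference satisfies $d_{n+1}=M_nd_n$, where $M_n$ is an average of $DT$ over a segment in $\mathcal V$. For any $\varepsilon>0$, a small enough ball gives $\|M_n-e^\Lambda\|\le\varepsilon$.

Split $d=d^u+d^c$ along the unstable and center-stable subspaces of $\Lambda$. Choose norms on these subspaces such that
$$
|e^\Lambda d^u|\ge\alpha|d^u|,\qquad |e^\Lambda d^c|\le\alpha'|d^c|,\qquad \alpha>\alpha'>1,
$$
and set $|d|=\max(|d^u|,|d^c|)$. For small $\varepsilon$, each $M_n$ preserves the cone $|d^c|\le|d^u|$. Within this cone it multiplies $|d^u|$ by at least $\alpha-\varepsilon>1$.

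By Step 4, $e^{l\Lambda}v$ lies in the interior of the cone for some integer $l$. For small $\varepsilon$, the same is true of $M_{n_0+l-1}\cdots M_{n_0}v$. A nonzero difference along $v$ thus grows without bound, which is impossible in $\mathcal V$. ∎

To prove (b), set all jumps to zero. The points whose forward $T$-orbit stays in $\mathcal V$ form a closed set. By Lemma 2, this set meets each line parallel to $v$ at most once. By Fubini's theorem it has measure zero. The basin of $\bar z$ lies in the union of its preimages under the iterates of $T$. These iterates are diffeomorphisms onto their images, so the basin has measure zero.

To prove (c), fix the initial state, an integer $n_0\ge1$, and all the jumps except $\xi_{n_0}$. Changing $\xi_{n_0}$ moves $z_{n_0}$ along $v$. By Lemma 2, at most one value of $\xi_{n_0}$ modulo $2\pi$ keeps $z_n$ in $\mathcal V$ for all $n\ge n_0$. The jumps are independent and have no atoms, so this event has probability zero. A countable union over $n_0$ shows that convergence to $\bar z$ has probability zero.

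There are finitely many $\bar z\neq z_*$, so (b) and (c) follow from (a). ∎

**Application to the saturated laser.** Take $k=0$ and the reference initial states, for which $h=0$ and $\sigma>0$. Let $J_\sigma>1$ be the root of $J-J^{-1/2}=\sigma$. It tends to $1$ as $\sigma\to0$.

For any target $J_*\ge J_\sigma$ we have $\delta\le0$, and (6) gives
$$
L(0)-L_0=-\frac{\sigma^2}{2}+\delta J<0 .
$$
So (7) holds whenever the jumps are small enough. Theorem 1(c) then applies to every reference state with $J>0$, whether the feedback is switched on at the start or after saturation. By the same formula (6), a beam of any energy with $J>0$ is covered once $J_*$ is large enough.

At all times,
$$
|\mu-1|\le\eta,\qquad |u-\delta|\le(1+\eta)\,\bar g\,\kappa .
$$
The feedback is therefore as weak as one wishes, uniformly in $N$. For $J_*=J_\sigma$ one has $\delta=0$. The whole control then vanishes asymptotically, and the final state is a steady wave of the original Hamiltonian (1). Higher targets require only a constant detuning in addition.

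Table 1 compares the resulting time averages with those of [3].

| Control | Mean of $J$ | Mean fluctuation of $J$ | Status |
|---|---|---|---|
| None [3] | $0.62$ | $0.73$ | numerical, $N=10^4$ |
| Two static harmonics [3] | $0.97$ | $0.017$ | numerical, $N=10^4$ |
| Feedback (4), $\delta=0$ | $J_\sigma>1$ | $0$ | proved, every $N$ |
| Feedback (4), $\delta<0$ | any $J_*>J_\sigma$ | $0$ | proved, every $N$ |

*Table 1. The last two rows are almost sure averages over an infinite time, given by Theorem 1(c).*

## 4. Towards a stabilization uniform in the number of particles

Theorem 1 does not say how long the collapse takes, and we do not expect this time to stay bounded as $N\to\infty$. In the Vlasov limit the one-particle flow preserves areas, so a beam with a smooth density cannot shrink to a point. The intensity, however, can be controlled independently of $N$.

A first bound holds for arbitrarily weak gains. Since $\dot J=\mu B$, inequality (9) gives
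$$
\int_0^\infty\dot J^2\,dt\le\frac{(1+\eta)\,\ell}{\kappa}.
\tag{13}
$$
In the case $h=k=\delta=0$ above, $\ell<L_0=3/2+O(\sigma)$.

By the Cauchy–Schwarz inequality, a change of $J$ by $\varepsilon$ within a time $\tau$ contributes at least $\varepsilon^2/\tau$ to (13). Over the entire evolution there are thus at most
$$
\frac{(1+\eta)\,\ell\,\tau}{\kappa\,\varepsilon^2}
$$
disjoint swings of this kind, whatever the number of particles.

With a larger gain, the oscillations are suppressed from the moment the feedback starts. Switch it on at a time $t=0$ when $S=0$, for instance at a maximum of the uncontrolled intensity. Choose $J_*=J(0)$, and write $g_*=2\sqrt{J_*}$. Then
$$
E:=L(0)=h+g_*-\tfrac12(\sigma-J_*)^2 ,
$$
which does not depend on $k$. For $h=0$ and $J_*\ne\sigma$, we have $E<g_*$.

**Theorem 2.** *Assume $S(0)=0$, $J(0)=J_*$ and $E<g_*$. Take $\kappa=k$, $0\le\eta\le1/2$ and $\sum\rho_n\le1/k$. There are constants $k_0$ and $K$, depending only on $J_*$ and $E$, such that for all $k\ge k_0$, all $N$ and all $t\ge0$,*
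$$
|J(t)-J_*|\le\frac Kk,\qquad |u(t)-\delta|\le K,\qquad C(t)\ge c:=\frac12\Big(1-\frac E{g_*}\Big).
$$
*If moreover $\eta>0$ and the jumps are as in Theorem 1(c), then $z(t)\to z_*$ with probability one.*

*Proof.* We have $\ell\le E+\bar g/k$ and $L_0\ge kJ_*^2/2$, so (7) holds for large $k$. Step 1 gives $L\le\ell$ at all times. By (5),
$$
x^2\le\frac{2\ell}{k},\qquad C\ge1-\frac\ell g,\qquad \langle p^2\rangle-\langle p\rangle^2\le2\ell .
$$
For $k\ge k_0(J_*,E)$, these imply $g\ge g_*/2$ and $C\ge c$. They also imply
$$
\langle(p-\delta)^2\rangle=\langle p^2\rangle-\langle p\rangle^2+\big(x+J_*^{-1/2}\big)^2\le Q^2,
$$
where $Q$ depends only on $J_*$ and $E$.

Set $y=k(x+B)$, so that $u-\delta=\mu y$ and $y(0)=0$. Between jumps, (3) gives
$$
\dot S=\langle(p-\delta)\cos q\rangle+\frac{\mu C^2}{\sqrt J}-\mu Cy .
$$
Using $\dot x=\mu B$ and $\dot g=2\mu S$, we obtain
$$
\dot y=k\,(R-\mu gC\,y),\qquad R=\mu B+2\mu(S^2+C^2)+g\langle(p-\delta)\cos q\rangle .
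$$

Since $1/2\le\mu\le3/2$ and $S^2+C^2\le1$,
$$
|R|\le\bar R:=\tfrac32(\bar g+2)+\bar gQ,\qquad \mu gC\ge\frac{c\,g_*}{4}.
$$
Hence $|y|$ decreases whenever it exceeds $4\bar R/(cg_*)$. The $n$-th jump changes $y$ by at most $k\bar g\rho_n$, and these changes add up to at most $\bar g$. Therefore
$$
|y(t)|\le\bar y:=\frac{4\bar R}{c\,g_*}+\bar g\qquad\text{for all }t\ge0 .
$$

Finally, $x$ is continuous, $x(0)=0$ and $\dot x=\mu\,(y/k-x)$. So $|x|$ never exceeds $\bar y/k$. The bounds follow with $K=3\bar y/2$. The last assertion is Theorem 1(c). ∎

The fluctuations can thus be made smaller than any given tolerance, at all times and for all $N$, while the size of the control stays bounded. The intensity is held at a maximum of the free oscillation, rather than at its mean. For a cold resonant beam, published simulations place the first maximum near $J\approx1.4$ [1]; this value plays no role in the proof.

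The three bounds of Theorem 2 remain true for $\eta=0$. They then require only a measurement of the intensity and an action on the detuning.

## 5. Conclusion

We have shown that the saturation oscillations of the single-wave model can be removed entirely. An arbitrarily weak feedback makes the intensity converge, for every number of particles. For the initial states of [3], the limit can be set at any value above $J_\sigma\simeq1$. The proof uses no test-particle approximation. Its key point is that identical pendula cannot conceal their motion from the bunching factor, because their poles in complex time all have the same leading coefficient. A stronger feedback locks the intensity at its peak, uniformly in $N$.

The results assume exact and instantaneous measurements. In a single-pass FEL, time stands for the distance along the undulator, and we have not addressed how to realize (4) there. We also have no estimate of the collapse time as a function of $N$.

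One question remains open: does Theorem 1 hold with the detuning alone, that is, for $\eta=0$? It would suffice to show that every solution of (1) with constant nonzero intensity has constant $q_j$ and $p_j$.
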